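\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\tp}{top}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\tree}{\mathfrak{t}}

\begin{document}

\title{Parking on trees, Tamari intervals and Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the intervals of the $\nu$-Tamari lattices by three multisets at
once: the horizontal runs of $\nu$, the ascents of the upper path and the
contacts of the lower path. An interval is read as a tree on which all
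drivers find a parking space, as in the model of Bruner and Panholzer.
We let some drivers arrive last and close a street to a cycle, which leads
to first order partial differential equations. The same equations
characterize the weighted double Hurwitz numbers of genus zero, so the two
counting problems are equivalent. For the $m$-Tamari lattices we obtain the
classical double Hurwitz numbers, with $m$ as the weight of a simple branch
point. This answers, by an exact enumerative identity, the question of how
$m$-Tamari intervals are related to planar maps. It also determines the
joint distribution of ascents and contacts, whose symmetry was proved by
Pons. Solving the equations yields new counting formul{\ae}, as well as a
short derivation of the series of Bousquet-M\'elou, Chapuy and
Pr\'eville-Ratelle.
\end{abstract}

\maketitle

\section{Introduction}

The intervals of the Tamari lattice were first counted by
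Chapoton~\cite{Cha}, who found that they are equinumerous with rooted simple
planar triangulations. Bijective explanations have followed, see
\cite{BerBon,FanFusNad}. The study of diagonal coinvariants then led to the
$m$-Tamari lattices~\cite{BerPre} and to the more general $\nu$-Tamari
lattices~\cite{PreVie}.

All these lattices can be described in the following way. Let
$s=(s_1,\dots,s_n)$ be a sequence of non-negative integers. We consider
words with $n$ north steps $N$ and $s_1+\dots+s_n$ east steps $E$. Starting
from height $0$, the $i$-th north step raises the height by $s_i$ and every
east step lowers it by $1$. Such a word is an \emph{$s$-path} if the height
is never negative. Whenever an east step is followed by a north step, we may
exchange the east step with the shortest factor that begins with this north
step and ends at the height at which it began. We write $P\le Q$ if $Q$
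arises from $P$ by a sequence of such moves, and call $[P,Q]$ an
\emph{interval}. The resulting lattice $\Tam(s)$ is the $\nu$-Tamari lattice
for $\nu=NE^{s_1}\cdots NE^{s_n}$. Every $\nu$-Tamari lattice is of this
form, since an additional initial north step of $\nu$ has no effect. The
choice $s=(m,\dots,m)$ gives the $m$-Tamari lattice.

An interval carries two natural partitions of $n$. The first one,
$\asc(Q)$, lists the lengths of the \emph{ascents} of $Q$, i.e., of its
maximal runs of north steps. For the second one, say that two north steps of
$P$ are \emph{in contact} if they start at the same height and $P$ does not
go below this height between them. The sizes of the classes of this
equivalence relation form the partition $\con(P)$. The steps starting at
height $0$ form the \emph{ground class}, whose size we denote by $k(P)$. For
example, for $s=(2,2,2)$ the paths $P=NENEENEEE$ and $Q=NNEENEEEE$ form an
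interval with $\asc(Q)=\con(P)=(2,1)$ and $k(P)=1$.

Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle~\cite{BouFusPre} showed that
the $m$-Tamari lattice has
$\frac{m+1}{n(mn+1)}\binom{(m+1)^2n+m}{n-1}$ intervals. Bousquet-M\'elou,
Chapuy and Pr\'eville-Ratelle~\cite{BouChaPre} determined the distribution
of $\asc(Q)$ and $k(P)$ on these intervals, and thereby the character of the
symmetric group on labelled intervals. Pons~\cite{Pon} proved a conjecture
of Pr\'eville-Ratelle by constructing an involution that exchanges ascents
and contacts. A tree model has recently been given by Burcroff, Lee and
Mou~\cite{BurLeeMou}. For general $\nu$, Fang and
Pr\'eville-Ratelle~\cite{FanPre} showed that the intervals for all paths
$\nu$ of a given length are, taken together, in bijection with non-separable
planar maps.

Two questions are left by these works. First, the $m$-Tamari formul{\ae}
strongly resemble formul{\ae} for planar maps, and Fang~\cite{Fan} observed
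that planar constellations satisfy a similar functional equation. But the
bijection of \cite{FanPre} does not account for these formul{\ae}. The
connection to maps is stated as an open question in \cite[Section~1]{Pon},
and Biane and Fang~\cite{BiaFan} still single out the $m$-Tamari intervals
as the exception among the Tamari families. Second, the joint distribution
of $\asc(Q)$ and $\con(P)$ is known to be symmetric, but to our knowledge it
has not been determined, even for $m=1$.

This paper answers both questions by a single identity. Give the sequence
$s$ the weight $g_s=g_{s_1}\cdots g_{s_n}$, and let $I$ be the generating
function of the intervals of all lattices $\Tam(s)$, refined by ascents and
contacts. Let $H$ be the generating function of the genus zero weighted
double Hurwitz numbers for the weight function $G(z)=\sum_{j\ge0}g_je^{jz}$.
It counts branched covers of the sphere by the sphere, or equivalently
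certain planar maps. Precise definitions are given in \eqref{eqn:I_def} and
\eqref{eqn:H_def}. We prove in Theorem~\ref{thm:main} that
\begin{equation*}
  I=1+\sum_{j\ge0}g_j\frac{\partial H}{\partial g_{j+1}},
\end{equation*}
together with a companion formula that keeps track of the ground class. The
variables for ascents and for contacts become the variables for the
ramification over $0$ and over $\infty$. For the $m$-Tamari lattices $H$ is
the series of the classical double Hurwitz numbers. The identity is not
proved by a bijection. Moreover, as the $g_j$ commute, for non-constant $s$
it gives the sum over all rearrangements of $s$.

Our parking model comes from the work of Bruner and Panholzer~\cite{BruPan} on
parking functions for trees and mappings. Since the order of the drivers is
irrelevant, any driver may be the last one, and his fate depends only on the
spaces that are still empty. Decomposing at such a space, they obtain first
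order differential equations, which they solve by the method of
characteristics. They also pass from trees to mappings by closing a path to
cycles. Our argument has similar steps, in a setting with arbitrarily many spaces per
node.

In Section~\ref{sec:basic} we turn intervals into parking configurations and
derive a functional equation. For $m=1$ a closely related encoding by flows
on forests is due to Chapoton, Ch\^atel and Pons~\cite{ChaChaPon}, and the
general link between catalytic equations and parking is discussed in
\cite{ConCur}. In Section~\ref{sec:hurwitz} the last drivers provide two
commutation relations and, through them, the differential equations that
identify our series with Hurwitz numbers. Commutation relations for
operators of a similar kind have been used by Nazarov and
Sklyanin~\cite{NazSkl} and by Chapuy and Do{\l}\k{e}ga~\cite{ChaDol}. In
Section~\ref{sec:explicit} we solve the equations and extract explicit
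formul{\ae}. Section~\ref{sec:conclusion} lists some problems that remain.

\section{Basic properties of Tamari intervals and their parking
trees\label{sec:basic}}

\subsection{The tree of a path}

Fix $s=(s_1,\dots,s_n)$. The \emph{nodes} are a root and the pairs $(i,d)$
with $1\le i\le n$ and $1\le d\le s_i$. We call $i$ the \emph{index} of
$(i,d)$ and give the root the index $0$.

We read an $s$-path $P$ from left to right, using a stack that initially
holds only the root. The $i$-th north step pushes $(i,1),\dots,(i,s_i)$ in
this order, and an east step pops the top node. Thus the height is the
number of non-root nodes on the stack. Let $\tp_P(i)$ be the top node just
before the $i$-th north step. For a non-root node $v$, let $e_P(v)$ be the
number of north steps read before $v$ is popped. Clearly $e_P$ determines
$P$. Directing an edge from each non-root node to the node beneath it on the
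stack gives a rooted tree $\tree(P)$.

For $v=(i,d)$ and $k\ge i$, let $V(v,k)$ consist of the nodes $(i,d')$ with
$d'\ge d$ and of all nodes with index in $\{i+1,\dots,k\}$. The following
facts are immediate from the stack.
\begin{itemize}
\item[(T1)] The subtree of $\tree(P)$ rooted at $v$ has node set
$V(v,e_P(v))$, and each of its nodes $u$ satisfies $e_P(u)\le e_P(v)$.
\item[(T2)] The node $\tp_P(j)$ has index less than $j$. It lies in the
subtree rooted at $v$ if and only if $i<j\le e_P(v)$.
\item[(T3)] The north steps $j$ and $j'$ are in contact if and only if
$\tp_P(j)=\tp_P(j')$. The ground class corresponds to the root.
\end{itemize}

The next lemma is a version of the known description of the order by bracket
vectors, see \cite{CebPadSar}.

\begin{lemma}\label{lem:order}
Two $s$-paths satisfy $P\le Q$ if and only if $e_P(v)\le e_Q(v)$ for all
non-root nodes $v$.
\end{lemma}

\begin{proof}
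Consider a move whose east step pops $v$ and is followed by the $j$-th north
step. The exchanged factor pops exactly the nodes that it pushes. So the
only effect of the move on $e_P$ is to raise $e_P(v)$ from $j-1$ to $j'$,
where $j'=e_P((j,1))$ if $s_j>0$ and $j'=j$ if $s_j=0$. This shows that the
condition is necessary.

Conversely, let $e_P\le e_Q$ and $P\ne Q$. Among the nodes with
$e_P(v)<e_Q(v)$, let $v$ be the one popped last in $P$. As $e_P(v)<n$, the
east step popping $v$ is followed by another step. Suppose that this is an
east step. It pops the parent $v'$ of $v$ in $\tree(P)$, and
$e_P(v')=e_P(v)$. By (T1), $v$ lies in the subtree rooted at $v'$ in
$\tree(Q)$ as well. Hence $e_Q(v')\ge e_Q(v)>e_P(v')$, contrary to the
choice of $v$.

So the following step is the $j$-th north step, with
$j=e_P(v)+1\le e_Q(v)$, and a move can be applied. If $s_j>0$, then
$j'\le e_Q((j,1))\le e_Q(v)$ by (T1). If $s_j=0$, then $j'=j\le e_Q(v)$. The
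new path $P'$ therefore still satisfies $e_{P'}\le e_Q$, and induction on
$\sum_v(e_Q(v)-e_P(v))$ finishes the proof.
\end{proof}

\subsection{Intervals as parking configurations}

We regard the edges of $\tree(Q)$ as one-way streets and give each node $v$
a number $c_v\ge0$ of parking spaces. There are $n$ drivers. Driver $j$
starts at $\tp_Q(j)$, moves towards the root and takes the first empty
space. If $h$ drivers reach a node $v$, then $\max(h-c_v,0)$ of them leave
it. By induction from the leaves, these numbers do not depend on the order
of the drivers. Furthermore, all spaces get occupied if and only if, for
every node $v$, the subtree rooted at $v$ has no more spaces than there are
drivers starting in it. For $c_v=1$ these facts are Lemmas~2.1 and~2.2 of
\cite{BruPan}.

\begin{lemma}\label{lem:parking}
Fix an $s$-path $Q$, and put $c^P_v=|\{j:\tp_P(j)=v\}|$. Then
$P\mapsto c^P$ is a bijection from the paths $P\le Q$ to the distributions
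of $n$ spaces on $\tree(Q)$ for which all drivers park.
\end{lemma}

\begin{proof}
For $v=(i,d)$ let $C(v,k)=\sum_{u\in V(v,k)}c_u$. By (T1) and (T2), all
drivers park if and only if
\begin{equation}\label{eqn:park}
  C(v,e_Q(v))\le e_Q(v)-i\qquad\text{for all }v=(i,d).
\end{equation}

Let $c=c^P$ for an arbitrary $s$-path $P$. Then $C(v,e_P(v))=e_P(v)-i$. For
$i\le k<e_P(v)$ the nodes $\tp_P(i+1),\dots,\tp_P(k+1)$ lie in $V(v,k)$, so
$C(v,k)>k-i$. Thus $e_P(v)$ is the least $k\ge i$ with $C(v,k)\le k-i$. It
follows that $c^P$ determines $P$ and, by Lemma~\ref{lem:order}, that
\eqref{eqn:park} implies $P\le Q$. Conversely, let $P\le Q$. If $\tp_P(j)=u$
lies in $V(v,e_Q(v))$, then $i<j\le e_P(u)\le e_Q(u)\le e_Q(v)$. This gives
\eqref{eqn:park}.

It remains to show that every distribution $c$ for which all drivers park is
of the form $c^P$. We build $P$ together with its stack. If the top node has
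an unused space, we use it and write $N$. Otherwise we write $E$, or stop if
the top node is the root. At most $n$ north steps are written. Suppose that
we stop after $k<n$ of them. Then the nodes of index at most $k$ have
exactly $k$ spaces, and the other nodes have $n-k$. The index never
increases along an edge, so by (T2) only the drivers $k+2,\dots,n$ can reach
these other nodes. Hence a space stays empty, a contradiction. So $P$ is an
$s$-path, and $c^P=c$.
\end{proof}

\subsection{A functional equation}

Let $a_1,a_2,\dots$ and $b_1,b_2,\dots$ be variables, and put
\begin{equation*}
  a(y)=\sum_{k\ge1}a_ky^k,\qquad b(y)=\sum_{k\ge1}b_ky^k,\qquad
  g(y)=\sum_{j\ge0}g_jy^j.
\end{equation*}
Define $h_l(a)$ by $\sum_lh_l(a)y^l=e^{a(y)}$. This is the complete
symmetric function with power sums $ka_k$. For a partition $\mu$ with
$\ell(\mu)$ parts we write $h_\mu=\prod_ih_{\mu_i}$ and
$a_\mu=\prod_ia_{\mu_i}$, and $\aut\mu$ denotes the product of the
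factorials of the multiplicities of its parts. Let $\con^\circ(P)$ be
$\con(P)$ without the part for the ground class. We introduce
\begin{align}
  I&=\sum_{s}g_s\sum_{[P,Q]}h_{\asc(Q)}(a)\,h_{\con(P)}(b),
  \label{eqn:I_def}\\
  F(x)&=\sum_{s}g_s\sum_{[P,Q]}h_{\asc(Q)}(a)\,h_{\con^\circ(P)}(b)\,
  x^{k(P)}.\notag
\end{align}
Here $s$ runs over all finite sequences, the empty one contributing $1$, and
$[P,Q]$ runs over the intervals of $\Tam(s)$. As the $h_l$ are algebraically
independent, these series record the full joint distribution of the
statistics.

They also record a character. A \emph{double labelling} of $[P,Q]$
distributes the labels $1,\dots,n$ among the ascents of $Q$, and a second
copy of them among the contact classes of $P$, such that an ascent or class
of size $l$ receives $l$ labels. Let $\chi_s(\mu,\kappa)$ be the number of
doubly labelled intervals of $\Tam(s)$ that are fixed by a given pair in
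$\Sn_n\times\Sn_n$ of cycle types $\mu$ and $\kappa$. A labelling is fixed
exactly if each cycle stays within one ascent or class, so
\begin{equation}\label{eqn:character}
  \sum_{[P,Q]}h_{\asc(Q)}(a)\,h_{\con(P)}(b)
  =\sum_{\mu,\kappa\vdash n}\chi_s(\mu,\kappa)\,
  \frac{a_\mu}{\aut\mu}\,\frac{b_\kappa}{\aut\kappa}.
\end{equation}

We work over $K=\mathbb{Q}[g_0^{\pm1}][[g_1,g_2,\dots]]$ and $R=K[[a,b]]$,
and use two gradings: $g_j$ has \emph{weight} $j$, whereas $a_k$ and $b_k$
have \emph{degree} $k$. Let $\mathcal{L}$ be the ring of power series in the
$a_k$ and $b_k$ with coefficients in $K[x^{\pm1}]$, and let $\mathcal{P}$ be
the subring with coefficients in $K[x]$. For $\varphi\in\mathcal{L}$ we
write $[\varphi]_{\ge0}$, $[\varphi]_{>0}$, etc., for the part of $\varphi$
with the indicated exponents of $x$, and we put $\vartheta=x\frac{d}{dx}$.
The central series is
\begin{equation}\label{eqn:w_def}
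  w=e^{b(1/x)}F(x)=e^{U},\qquad\text{where}\quad
  U=\sum_{k\ge1}b_kx^{-k}+\sum_{k\ge1}u_kx^k.
\end{equation}
This defines $u_k\in R$, since $F(0)=1$. Note that $I=[x^0]w$, and that
$w_d=[x^d]w$ has only terms of degree at least $|d|$.

For $\psi\in\mathcal{L}$ let $T_\psi$ be the operator
$\varphi\mapsto[\psi\varphi]_{\ge0}$ on $\mathcal{P}$, and let $T=T_w$. As
$T-1$ raises the degree, $T^{-1}$ and $g(T)$ are well defined. Elements of
$\mathcal{P}$ also stand for the corresponding multiplication operators.

\begin{lemma}\label{lem:equation}
With $S=x\,g(T)$ we have
\begin{equation}\label{eqn:functional}
  e^{a(S)}\,T^{-1}1=1.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:parking} and (T3), $F$ counts paths $Q$ together with
spaces on the non-root nodes of $\tree(Q)$ that all get occupied. A node
with $c$ spaces has the factor $h_c(b)$, and $x$ marks the drivers reaching
the root.

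Let the initial ascent of $Q$ have length $l\ge0$. After it, the stack holds
from top to bottom some nodes $v_1,\dots,v_p$, with $p=s_1+\dots+s_l$, and
the root $v_{p+1}$. They form a street. We have a unique factorization
$Q=N^lEQ_1EQ_2\cdots EQ_p$, in which the $i$-th displayed east step pops
$v_i$. Each $Q_i$ is an arbitrary, possibly empty, path for its own part of
$s$, and the root of its tree is identified with $v_{i+1}$. The other
ascents of $Q$ are those of the $Q_i$.

Now follow the street from $v_1$, which no driver reaches, and let $x$ mark
the drivers on their way. Choosing and filling the spaces of $v_i$ applies
the operator $\Gamma\colon\varphi\mapsto[e^{b(1/x)}\varphi]_{\ge0}$. Then
$Q_i$ contributes a factor $F$. Driver $j\le l$ joins just after all nodes
of index at least $j$ have been passed, and contributes a factor $x$. So
given $s_1,\dots,s_l$, we obtain
$x(F\Gamma)^{s_1}\cdots x(F\Gamma)^{s_l}1$. Summing up gives
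\begin{equation}\label{eqn:functional_raw}
  F=\sum_{l\ge0}h_l(a)\,\bigl(x\,g(F\Gamma)\bigr)^l\,1.
\end{equation}
Since $T=\Gamma F$, we have $x\,g(F\Gamma)=FSF^{-1}$ and
$T(F^{-1})=\Gamma1=1$. Dividing \eqref{eqn:functional_raw} by $F$ proves the
lemma.
\end{proof}

For $g(y)=ty^m$ and $b_k=1/k$, equation \eqref{eqn:functional_raw} is the
equation of \cite{BouChaPre}.

\section{Total number of intervals: the relation to Hurwitz
numbers\label{sec:hurwitz}}

We show that intervals and planar covers satisfy the same differential
equations. These involve, for $j\ge1$, the derivation
\begin{equation*}
  \delta_j=\sum_{i\ge0}g_i\frac{\partial}{\partial g_{i+j}},
\end{equation*}
which lowers the weight by $j$ and satisfies $\delta_jg(y)=y^jg(y)$.

\subsection{Tamari intervals}

The coefficient $w_d$ counts single nodes with their spaces and side trees,
such that the drivers coming from the side outnumber the spaces by $d$. Fix
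$j\ge1$. Then $T^jx^h$ counts streets of $j$ such nodes that become full
when $h$ further drivers enter at the upper end. The variable $x$ marks the
drivers leaving at the lower end.

We let these $h$ drivers arrive last, one after the other. The $(i+1)$-st of
them passes through the street exactly if the last empty space has been
taken before he comes, i.e., if $i$ entering drivers already fill the
street. In this case he and all his successors leave. Hence full streets in
which one of the entering drivers that pass through is marked are counted by
\begin{equation}\label{eqn:B_def}
  Bx^h=\sum_{i=0}^{h-1}x^{h-i}\,T^jx^i.
\end{equation}
This defines an $R$-linear operator $B$ on $\mathcal{P}$.

\begin{lemma}\label{lem:commutation}
The operator $B$ satisfies $B1=0$ and
\begin{equation*}
  Bx-xB=xT^j,\qquad BT-TB=T_{w^j\vartheta w}.
\end{equation*}
\end{lemma}

\begin{proof}
The sum \eqref{eqn:B_def} is empty for $h=0$. Splitting off the term in
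which the very last driver is marked gives $Bx^{h+1}=xBx^h+xT^jx^h$, which
is the first relation.

For integers $d_1,d_2,\dots$ put $y_i=h+d_1+\dots+d_i$. The $i$-th term of
\eqref{eqn:B_def} is the sum of $w_{d_1}\cdots w_{d_j}x^{y_j}$ over all
sequences with $y_0,\dots,y_j\ge h-i$. Therefore
\begin{equation*}
  Bx^h=\sum_{y_1,\dots,y_j\ge0}\min(y_0,\dots,y_j)\,
  w_{d_1}\cdots w_{d_j}\,x^{y_j}.
\end{equation*}
For $h,h'\ge0$, the coefficient of $x^{h'}$ in $(BT-TB)x^h$ is thus
\begin{equation}\label{eqn:minima}
  \sum\bigl(\min(y_1,\dots,y_{j+1})-\min(y_0,\dots,y_j)\bigr)\,
  w_{d_1}\cdots w_{d_{j+1}},
\end{equation}
summed over the sequences with $y_{j+1}=h'$ and $y_1,\dots,y_j\ge0$. If one
of $y_1,\dots,y_j$ is negative, so that a space stays empty, then both
minima equal $\min(y_1,\dots,y_j)$ and cancel. We may therefore sum over all
sequences with $d_1+\dots+d_{j+1}=h'-h$; in each degree this is a finite
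sum. The new condition is invariant under rotation, so the street has been
closed to a cycle.

Let $\eta(d_1,\dots,d_j)=-\min_{0\le i\le j}(d_1+\dots+d_i)$, which is the
number of spaces that the drivers from the side leave empty. The difference
of the minima in \eqref{eqn:minima} equals
\begin{equation*}
  d_1-\eta(d_2,\dots,d_{j+1})+\eta(d_1,\dots,d_j).
\end{equation*}
Rotating the cycle by one node shows that the contributions of the last two
terms cancel. What remains is
$\sum d_1w_{d_1}\cdots w_{d_{j+1}}=[x^{h'-h}]\,w^j\vartheta w$, as claimed.
\end{proof}

The rotation in the last step is in the spirit of the classical computation
of the expected maximum of a random walk, see \cite{Kac}. We now apply the
lemma to the functional equation.

\begin{prop}\label{prop:pde}
For all $j,k\ge1$, the series $u_k$ defined in \eqref{eqn:w_def} satisfy
\begin{equation}\label{eqn:pde}
  j\,\delta_ju_k=k\,[x^k]w^j
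  +\sum_{l\ge1}l\,\bigl([x^{-l}]w^j\bigr)\frac{\partial u_k}{\partial b_l},
\end{equation}
with the initial condition $u_k=g_0^ka_k$ at $g_1=g_2=\dots=0$.
\end{prop}

\begin{proof}
At $g_1=g_2=\dots=0$, equation \eqref{eqn:functional_raw} reads
$F=e^{a(g_0x)}$. This is the initial condition. Next, consider the
derivation
\begin{equation}\label{eqn:D_def}
  D_j=j\,\delta_j-\sum_{l\ge1}l\,\bigl([x^{-l}]w^j\bigr)
  \frac{\partial}{\partial b_l}
\end{equation}
of $R$. It does not lower the degree, and we extend it to $\mathcal{L}$ by
$D_jx=0$. Put $\Delta=D_jU-\vartheta(w^j)$. By the choice of $D_j$, only
positive powers of $x$ occur in $\Delta$, and \eqref{eqn:pde} states that
$\Delta=0$. Suppose instead that $\Delta\ne0$, and let $e$ be the lowest
degree occurring in it.

Let $\nabla=D_j-jB$, an operator on $\mathcal{P}$ with $\nabla1=0$. We have
$[D_j,T]=T_{D_jw}$ and $D_jw=jw^j\vartheta w+w\Delta$. So
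Lemma~\ref{lem:commutation} gives the commutators
\begin{equation*}
  [\nabla,T]=T_{w\Delta},\qquad[\nabla,x]=-j\,xT^j,\qquad
  [\nabla,r]=D_jr\quad\text{for }r\in R.
\end{equation*}
Modulo operators that raise the degree by at least $e$, we obtain
$[\nabla,T]\equiv0$, hence
$[\nabla,g(T)]\equiv\sum_i(D_jg_i)T^i=jT^jg(T)$, and finally
\begin{equation*}
  [\nabla,S]\equiv-j\,xT^jg(T)+j\,xT^jg(T)=0.
\end{equation*}
The $a_k$ have positive degree and satisfy $D_ja_k=0$. Therefore
$[\nabla,e^{a(S)}]$ raises the degree by at least $e+1$. Applying $\nabla$
to \eqref{eqn:functional} yields
\begin{equation*}
  0=[\nabla,e^{a(S)}]\,T^{-1}1-e^{a(S)}\,T^{-1}T_{w\Delta}T^{-1}1.
\end{equation*}
The part of degree $e$ of the right-hand side is that of $-\Delta$, which is
not zero. This contradiction proves \eqref{eqn:pde}.
\end{proof}

\begin{remark}
The series $w^j$ counts parking on connected mappings whose cycle has length
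$j$ and carries a marked node, all spaces outside the cycle being occupied.
In \eqref{eqn:pde}, the term $k[x^k]w^j$ marks one of $k$ unsuccessful
drivers of such a mapping, and $l[x^{-l}]w^j$ marks one of its $l$ empty
spaces. So, like the relation $nF_{n,m}=M_{n,m}$ of \cite{BruPan}, the
equation expresses marked trees by mappings.
\end{remark}

\begin{lemma}\label{lem:unique}
\begin{itemize}
\item[$(a)$] If $\Phi\in R$ is non-zero and homogeneous of weight $e\ge1$,
then $\delta_j\Phi\ne0$ for some $j\ge1$.
\item[$(b)$] There is only one series $\sum_{k\ge1}u_kx^k\in\mathcal{P}$
without terms of degree $0$ that satisfies \eqref{eqn:pde}, with $w=e^U$ as
in \eqref{eqn:w_def}, and the initial condition.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Let $j$ be maximal such that $\Phi$ involves $g_j$; we have
$1\le j\le e$. Then $\delta_j\Phi=g_0\,\partial\Phi/\partial g_j\ne0$.

$(b)$ Let $e$ be the lowest weight in which two solutions differ, so
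$e\ge1$. Choose $k$ such that the part $\Phi$ of weight $e$ of the
difference of their coefficients $u_k$ is non-zero. The right-hand sides of
\eqref{eqn:pde} agree in all weights below $e$. Comparing the terms of
weight $e-j$ gives $\delta_j\Phi=0$ for all $j\ge1$, contrary to $(a)$.
\end{proof}

\subsection{Planar factorizations}

A \emph{factorization} of size $n$ is a tuple $(\sigma;\tau_1,\dots,\tau_r)$
of a permutation and $r\ge0$ transpositions in $\Sn_n$. We put
$\pi=\sigma\tau_1\cdots\tau_r$. The \emph{type} of the factorization is the
pair $(\mu,\kappa)$ of the cycle types of $\sigma$ and $\pi$. If the entries
generate a transitive group, the tuple describes a connected branched cover
of the sphere with $n$ labelled sheets, or equivalently a constellation,
which is a map drawn on the covering surface \cite{LanZvo}. By the
Riemann--Hurwitz formula, $r-\cyc\sigma-\cyc\pi+2$ is twice the genus of
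this surface, where $\cyc$ is the number of cycles. We call a factorization
\emph{planar} if it is transitive and $r=\cyc\sigma+\cyc\pi-2$.

A factorization is \emph{monotone} if the larger entries of
$\tau_1,\dots,\tau_r$ form a weakly increasing sequence. We then denote by
$k_i$ the number of transpositions with larger entry $i$. Let
\begin{equation*}
  G(z)=g(e^z)=\sum_{k\ge0}G_kz^k,\qquad\text{thus}\quad
  G_k=\sum_{j\ge0}g_j\frac{j^k}{k!},
\end{equation*}
where $0^0=1$. The generating function of the genus zero weighted double
Hurwitz numbers with weight function $G$, see \cite{GuaHar}, is
\begin{equation}\label{eqn:H_def}
  H=\sum_{n\ge1}\frac1{n!}\sum G_{k_1}\cdots G_{k_n}\,a_\mu b_\kappa,
\end{equation}
where the inner sum runs over the planar monotone factorizations of size
$n$.

We require two known facts. Let $\mathsf{s}_\lambda(p_1,p_2,\dots)$ be the
Schur function, written as a polynomial in the power sums, and let
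$c(\square)$ be the content of a box of $\lambda$. First, by
Jucys~\cite{Juc}, a symmetric polynomial in the elements
$J_i=\sum_{l<i}(l\;i)$ is central and acts on the irreducible module
$\lambda$ by its value at the contents. Applied to $\prod_iG(\hbar J_i)$,
this gives the following form of the Frobenius formula \cite{GuaHar}:
\begin{equation}\label{eqn:tau}
\begin{split}
  Z&:=1+\sum_{n\ge1}\frac1{n!}\sum
  \hbar^{r-\cyc\sigma-\cyc\pi}\,G_{k_1}\cdots G_{k_n}\,a_\mu b_\kappa\\
  &\phantom{:}=\sum_\lambda\mathsf{s}_\lambda(a/\hbar)\,
  \mathsf{s}_\lambda(b/\hbar)
  \prod_{\square\in\lambda}g\bigl(e^{\hbar c(\square)}\bigr).
\end{split}
\end{equation}
Here the inner sum in the first line runs over all monotone factorizations.
Splitting them into orbits shows that $\log Z$ counts the transitive ones,
so
\begin{equation}\label{eqn:genus}
  \log Z=\hbar^{-2}H+\mathcal{O}(1)
\end{equation}
coefficientwise. Second, by Lascoux and Thibon~\cite{LasThi}, we have for an
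indeterminate $v$
\begin{multline}\label{eqn:vertex}
  [x^0]\,\exp\Bigl(\sum_{k\ge1}\frac{v^k-1}{k}\,p_kx^{-k}\Bigr)\,
  \mathsf{s}_\lambda\bigl((p_k+(1-v^{-k})x^k)_{k\ge1}\bigr)\\
  =\Bigl(1+(v-1)(1-v^{-1})\sum_{\square\in\lambda}v^{c(\square)}\Bigr)\,
  \mathsf{s}_\lambda(p).
\end{multline}

\begin{prop}\label{prop:hurwitz}
Let $\hat u_k=k\,\partial H/\partial b_k$ and
$\hat w=\exp\bigl(b(1/x)+\sum_{k\ge1}\hat u_kx^k\bigr)$. Then
\begin{equation}\label{eqn:HJ}
  [x^0]\hat w^j=1+j^2\,\delta_jH\qquad\text{for all }j\ge1.
\end{equation}
Moreover, $\hat u_k$ and $\hat w$ satisfy \eqref{eqn:pde} and its initial
condition.
\end{prop}

\begin{proof}
Take $v=e^{j\hbar}$ and $p_k=b_k/\hbar$. The derivation $\delta_j$
multiplies the term of $\lambda$ in \eqref{eqn:tau} by
$\sum_\square v^{c(\square)}$. So \eqref{eqn:vertex} gives
\begin{equation*}
  [x^0]\,\exp\Bigl(\sum_{k\ge1}\frac{v^k-1}{k\hbar}\,b_kx^{-k}\Bigr)\,
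  \frac{\tilde Z}{Z}=1+(v-1)(1-v^{-1})\,\delta_j\log Z,
\end{equation*}
where $\tilde Z$ arises from $Z$ by adding
$\hbar(1-v^{-k})x^k=jk\hbar^2x^k+\mathcal{O}(\hbar^3)$ to each $b_k$. This
shift is legitimate, since the coefficient of each $a_\mu$ in $Z$ is a
polynomial in the $b_k$. By \eqref{eqn:genus} we have
$\log(\tilde Z/Z)=j\sum_k\hat u_kx^k+\mathcal{O}(\hbar)$, and setting
$\hbar=0$ gives \eqref{eqn:HJ}.

Now apply $\frac kj\frac{\partial}{\partial b_k}$ to \eqref{eqn:HJ}. We get
\begin{equation*}
  j\,\delta_j\hat u_k=[x^0]\,\hat w^j\Bigl(kx^{-k}
  +\sum_{l\ge1}k\frac{\partial\hat u_l}{\partial b_k}\,x^l\Bigr).
\end{equation*}
As $k\,\partial\hat u_l/\partial b_k=l\,\partial\hat u_k/\partial b_l$, this
is \eqref{eqn:pde}. Finally, at $g_1=g_2=\dots=0$ only $r=0$ contributes to
$H$, and then $\sigma=\pi$ is an $n$-cycle. Thus $H=\sum_ng_0^na_nb_n/n$ and
$\hat u_k=g_0^ka_k$.
\end{proof}

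\subsection{The relation between intervals and factorizations}

Propositions~\ref{prop:pde} and~\ref{prop:hurwitz} and
Lemma~\ref{lem:unique} show that $u_k=\hat u_k$ for all $k$, hence
$w=\hat w$. Together with $I=[x^0]w$ and the case $j=1$ of \eqref{eqn:HJ},
this proves our main result.

\begin{theorem}\label{thm:main}
The generating functions $F(x)$ and $I$ of the intervals of the lattices
$\Tam(s)$ are given in terms of the genus zero Hurwitz series
\eqref{eqn:H_def} by
\begin{equation*}
  F(x)=\exp\Bigl(\sum_{k\ge1}k\,x^k\frac{\partial H}{\partial b_k}\Bigr)
  \qquad\text{and}\qquad
  I=1+\sum_{j\ge0}g_j\frac{\partial H}{\partial g_{j+1}}.
\end{equation*}
\end{theorem}

\begin{coroll}\label{cor:formula}
For $s=(s_1,\dots,s_n)$ with $n\ge1$, and partitions $\mu,\kappa$ of $n$, we
have
\begin{equation*}
  \sum_{\rho\in\Sn_n}\chi_{s\circ\rho}(\mu,\kappa)
  =\frac{\aut\mu\,\aut\kappa}{n!}\sum_{\rho\in\Sn_n}\
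  \sum_{(\sigma;\tau_1,\dots,\tau_r)}\ \sum_{i=1}^n
  \frac{(s_{\rho(i)}+1)^{k_i}}{k_i!}
  \prod_{l\ne i}\frac{s_{\rho(l)}^{k_l}}{k_l!},
\end{equation*}
where the middle sum runs over the planar monotone factorizations of type
$(\mu,\kappa)$. In particular, the left-hand side is a polynomial in $s$
with non-negative coefficients. Moreover, the joint distribution of
$\asc(Q)$ and $\con(P)$, taken over the intervals for all rearrangements of
$s$, is symmetric.
\end{coroll}

\begin{proof}
We have $\delta_1G_k=\sum_jg_j(j+1)^k/k!$. Comparing the coefficients of
$g_sa_\mu b_\kappa$ in $I=1+\delta_1H$ by means of \eqref{eqn:character}
gives the formula, with sums over the distinct rearrangements of $s$ on both
sides. It remains to multiply by the order of the stabilizer of $s$. The
last claim holds because $Z$, and hence $H$, is symmetric in $a$ and $b$ by
\eqref{eqn:tau}.
\end{proof}

\begin{remark}
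Unlabelled intervals correspond to $a_k=b_k=1/k$. For example, the part of
$H$ of size $2$ is
\begin{equation*}
  \tfrac12\bigl(G_0^2\,a_2b_2+G_0G_1\,(a_2b_1^2+a_1^2b_2)
  +G_0G_2\,a_1^2b_1^2\bigr).
\end{equation*}
For $s=(m,m)$ we obtain
$\frac12\bigl(\frac12+(2m+1)+\frac{m^2+(m+1)^2}2\bigr)=\binom{m+2}2$
intervals, as it should be for a chain with $m+1$ elements.
\end{remark}

\begin{remark}\label{rem:special}
By the Vandermonde determinant, the linear forms $G_0,G_1,\dots$ are
linearly, and hence algebraically, independent. By Theorem~\ref{thm:main}
the coefficients of $F$ are polynomials in them, so arbitrary values may be
substituted. Tamari intervals therefore determine the genus zero double
Hurwitz numbers for \emph{every} weight function. This includes the planar
constellations of \cite{BouSch}, for which $G$ is a power of $1+z$.
\end{remark}

\subsection{The $m$-Tamari lattices}

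For constant $s$ no rearrangements occur, and monotonicity can be dropped.
Let $N(\mu,\kappa)$ be the number of all planar factorizations of type
$(\mu,\kappa)$. Thus $N(\mu,\kappa)/n!$ is the classical double Hurwitz
number of genus zero. We call an interval \emph{primitive} if $k(P)=1$. In a
double labelling of a primitive interval we require the ground class to
carry the label $n$, so that the group $\Sn_n\times\Sn_{n-1}$ acts.

\begin{theorem}\label{thm:m}
Let $m\ge1$. For the $m$-Tamari lattices, i.e., for $g(y)=ty^m$, we have
$F(x)=\exp\bigl(\sum_kkx^k\,\partial H/\partial b_k\bigr)$ with
\begin{equation}\label{eqn:H_classical}
  H=\sum_{n\ge1}\frac{t^n}{n!}\sum_{\mu,\kappa\vdash n}
  \frac{m^r}{r!}\,N(\mu,\kappa)\,a_\mu b_\kappa,
  \qquad r=\ell(\mu)+\ell(\kappa)-2.
\end{equation}
In particular, a pair in $\Sn_n\times\Sn_{n-1}$, whose cycle types in
$\Sn_n$ are $\mu$ and $\kappa$, fixes exactly
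\begin{equation}\label{eqn:primitive}
  \frac{m^r}{r!}\cdot\frac{\aut\mu\,\aut\kappa}{n!}\,N(\mu,\kappa)
\end{equation}
doubly labelled primitive intervals of the $m$-Tamari lattice.
\end{theorem}

\begin{coroll}\label{cor:product}
For $\kappa=(1^n)$ and $\ell=\ell(\mu)$, the number \eqref{eqn:primitive}
equals
\begin{equation*}
  m^{n+\ell-2}\,n!\;n^{\ell-3}\prod_{i=1}^{\ell}
  \frac{\mu_i^{\mu_i}}{\mu_i!}.
\end{equation*}
Thus the $m$-Tamari lattice of size $n$ has $m^{2n-2}(n-1)!\,n^{n-2}$ doubly
labelled primitive intervals.
\end{coroll}

\begin{proof}[Proof of Theorem~\ref{thm:m} and Corollary~\ref{cor:product}]
Here $\prod_iG(\hbar J_i)=t^n\exp(m\hbar\sum_iJ_i)$, and $\sum_iJ_i$ is the
sum of all transpositions. So $Z$ is also the sum over all factorizations,
with $t^nm^r/r!$ in place of $G_{k_1}\cdots G_{k_n}$. Taking logarithms and
using \eqref{eqn:genus} gives \eqref{eqn:H_classical}.

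Primitive intervals are counted by $[x^1]F=\partial H/\partial b_1$. Let
$\kappa'$ arise from $\kappa$ by deleting a part $1$. As in
\eqref{eqn:character}, the number of fixed points is
$\aut\mu\,\aut\kappa'\,[a_\mu b_{\kappa'}]\,\partial H/\partial b_1$. This
equals $\aut\mu\,\aut\kappa\,[a_\mu b_\kappa]H$, which is
\eqref{eqn:primitive}.

By Hurwitz's formula, see \cite{GouJac}, a permutation of cycle type $\mu$
is a product of $r=n+\ell-2$ transpositions generating a transitive group in
exactly $r!\,n^{\ell-3}\prod_i\mu_i^{\mu_i}/(\mu_i-1)!$ ways. There are
$n!/(\aut\mu\prod_i\mu_i)$ such permutations, and the corollary follows.
\end{proof}

\section{Total number of intervals: explicit results\label{sec:explicit}}

\subsection{Solving the differential equations}

The equations \eqref{eqn:pde} are quasilinear and can be solved by the
method of characteristics. For the Hurwitz series, parametrizations of the
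following kind are known, see \cite{Tak} for the classical case and
\cite{BonChaChaGar,BycDunKazSha} for more general weights. We include a
proof for completeness. The notations $\mathcal{L}$, $\vartheta$ and
$[\,\cdot\,]_{>0}$ are now also used for a new variable $\zeta$. We put
$\gamma=g(1)=G_0$, which is invertible in $K$.

\begin{prop}\label{prop:solution}
There is a unique $M(\zeta)\in\mathcal{L}$ without terms of degree $0$ such
that
\begin{equation}\label{eqn:system}
  M=[a(Y)]_{>0}+[b(1/X)]_{\le0},
\end{equation}
where
\begin{equation*}
  L=\log\frac{g(e^M)}{\gamma},\qquad X=\zeta\,e^{-[L]_{>0}},\qquad
  Y=\gamma\,\zeta\,e^{[L]_{\le0}}.
\end{equation*}
The generating functions of intervals are given by
\begin{equation}\label{eqn:solution}
  F(X)=e^{M-b(1/X)}\qquad\text{and}\qquad
  I=[\zeta^0]\,e^M\bigl(1-\vartheta[L]_{>0}\bigr).
\end{equation}
\end{prop}

\begin{proof}
Each homogeneous part of the right-hand side of \eqref{eqn:system} depends
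only on parts of $M$ of lower degree. So $M$ exists and is unique.

We first look for first integrals. Put $\Lambda=x\,g(e^U)$ and
\begin{equation*}
  \xi_k=\frac1k\,[x^0]\,\Lambda^{-k}\,\vartheta U,\qquad k\ge1.
\end{equation*}
With $D_j$ from \eqref{eqn:D_def}, Proposition~\ref{prop:pde} states that
$D_jU=jw^j\,\vartheta U$. Therefore
\begin{equation*}
  D_j\Lambda=x\bigl(jw^jg(w)+g'(w)\,D_jw\bigr)=jw^j\,\vartheta\Lambda.
\end{equation*}
It follows that
$D_j(\Lambda^{-k}\vartheta U)=\vartheta(jw^j\Lambda^{-k}\vartheta U)$, which
has no constant term. Hence $D_j(\xi_k-a_k)=0$ for all $j$. At
$g_1=g_2=\dots=0$ we have $\xi_k=g_0^{-k}u_k=a_k$. If $\xi_k-a_k$ were
non-zero, its part of lowest weight would thus have positive weight and be
annihilated by all $\delta_j$, contrary to Lemma~\ref{lem:unique}$(a)$. So
\begin{equation}\label{eqn:integrals}
  \xi_k=a_k\qquad\text{for all }k\ge1.
\end{equation}
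These equations determine $U$ among the series
$b(1/x)+\sum_{k\ge1}u_kx^k\in\mathcal{L}$ without terms of degree $0$.
Indeed, if two such series first differ in degree $e$, then in this degree
the difference of their values $\xi_k$ is $\gamma^{-k}$ times the difference
of their coefficients $u_k$.

Next we construct such a series from $M$. The substitution $x\mapsto X$
agrees with $x\mapsto\zeta$ up to terms of higher degree and preserves the
series with only positive exponents, so it is bijective on them. By
\eqref{eqn:system}, $M-b(1/X)$ has only positive exponents. Hence
$M=\tilde U(X)$ for a series $\tilde U$ of the required form, and the
corresponding $\tilde\Lambda$ satisfies $\tilde\Lambda(X)=Xg(e^M)=Y$.

For $W\in\{X,Y\}$ and $\varphi\in\mathcal{L}$ we have
\begin{equation}\label{eqn:residue}
  [x^0]\varphi(x)=[\zeta^0]\,\varphi(W)\,\frac{\vartheta W}{W},
\end{equation}
because $W^{k-1}\vartheta W$, for $k\ne0$, and $\vartheta W/W-1$ lie in the
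image of $\vartheta$. Taking $W=X$ gives
$k\tilde\xi_k=[\zeta^0]Y^{-k}\vartheta M$. Now $M-a(Y)$ has no positive
exponents and $Y^{-k}$ has only negative ones, so we may replace $M$ by
$a(Y)$. Then \eqref{eqn:residue} with $W=Y$ gives $\tilde\xi_k=a_k$. Thus
$\tilde U=U$, which is the first formula in \eqref{eqn:solution}. The second
one is \eqref{eqn:residue} for $\varphi=w$ and $W=X$.
\end{proof}

All coefficients in Proposition~\ref{prop:solution} are polynomials in the
$G_k$ and $G_0^{-1}$. By Remark~\ref{rem:special}, it therefore remains
valid when $g$ is specialized to a polynomial with $g(1)\ne0$.

\subsection{Unlabelled intervals}

Let $i(s)$ be the number of intervals of $\Tam(s)$ and $n(s)$ the length of
$s$. For these numbers the solution reduces to two equations.

\begin{theorem}\label{thm:unlabelled}
Define power series $\ell_{ij}$ in $A-1$ by
\begin{equation*}
  \log\biggl(\frac1\gamma\,g\Bigl(\frac1{A(1-y_1)(1-y_2)}\Bigr)\biggr)
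  =\sum_{i,j\ge0}\ell_{ij}\,y_1^iy_2^j.
\end{equation*}
Let $z=\mathcal{O}(t)$ and $A=1+\mathcal{O}(t)$ be the power series
determined by
\begin{equation*}
  zA^2=t\gamma\exp\Bigl(\sum_{i\ge0}\ell_{ii}z^i\Bigr),\qquad
  \log A=-\sum_{i>j}\ell_{ij}z^i.
\end{equation*}
Then
\begin{equation*}
  \sum_si(s)\,g_s\,t^{n(s)}
  =\frac{1-\sum_{i>j}(i-j)\,\ell_{ij}z^i}{A\,(1-z)}.
\end{equation*}
\end{theorem}

\begin{proof}
Put $a_k=b_k=\varepsilon^k/k$ and $t=\varepsilon^2$, so that $I$ is the
series in question. Write $L=\sum_kL_k\zeta^k$. In the identity
\begin{equation*}
  e^{-[a(Y)]_{>0}}=(1-\varepsilon Y)\,e^{[a(Y)]_{\le0}}
\end{equation*}
the left-hand side has constant term $1$ and no negative exponents, while
the right-hand side has no exponents above $1$. So both are of the form
$1-c_1\zeta$. Dividing by $\zeta$ and substituting $1/\zeta=c_1$ gives
$c_1=\varepsilon\gamma\exp\bigl(\sum_{k\ge0}L_{-k}c_1^k\bigr)$. In the same
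way,
\begin{equation*}
  e^{-[b(1/X)]_{\le0}}=(1-\varepsilon/X)\,e^{[b(1/X)]_{>0}}
\end{equation*}
is of the form $A(1-c_2/\zeta)$. The coefficient of $1/\zeta$ shows that
$Ac_2=\varepsilon$. Multiplying by $\zeta$ and substituting $\zeta=c_2$
gives
\begin{equation}\label{eqn:c2}
  \frac1A=\frac{c_2}{\varepsilon}=\exp\Bigl(\sum_{k>0}L_kc_2^k\Bigr).
\end{equation}

Thus $e^{-M}=A(1-c_1\zeta)(1-c_2/\zeta)$ and
$L=\sum\ell_{ij}(c_1\zeta)^i(c_2/\zeta)^j$. With $z=c_1c_2$ and
$\ell_{ij}=\ell_{ji}$ we obtain, for $k\ge0$,
\begin{equation*}
  L_kc_2^k=L_{-k}c_1^k=\sum_{i-j=k}\ell_{ij}z^i.
\end{equation*}
This yields the two stated equations, which determine $z$ and $A$
recursively. Finally, $[\zeta^0]\varphi(\zeta)/(1-c_2/\zeta)=\varphi(c_2)$
if $\varphi$ has no negative exponents. Applying this to
\eqref{eqn:solution} gives the formula for $I$.
\end{proof}

For $g(y)=y^m$ we get $A=(1-z)^m$ and $t=z(1-z)^{m^2+2m}$, and the series
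becomes $(1-(m+1)z)/(1-z)^{m+2}$, in accordance with \cite{BouFusPre}.

\subsection{Labelled intervals}

Corollary~\ref{cor:product} counts the primitive doubly labelled intervals.
We can now count all of them.

\begin{theorem}
For $m,n\ge1$, the number of doubly labelled intervals of the $m$-Tamari
lattice of size $n$ is
\begin{equation*}
  n!\,(n-1)!\,\sum_{i=0}^{n-1}
  \frac{m^i\,(mn+1)^{i-1}\,\bigl(m(n-i)+1\bigr)}{i!\,(n-1-i)!\,(n-i)!}.
\end{equation*}
For $m=1$ the first values are $1$, $5$ and $67$.
\end{theorem}

\begin{proof}
Take $g(y)=y^m$, $a_1=b_1=\varepsilon$, $t=\varepsilon^2$, and $a_k=b_k=0$
for $k\ge2$. By \eqref{eqn:character}, the required number is
$(n!)^2[t^n]I$. We have $L=mM$, and \eqref{eqn:system} reads
$M=c\zeta+\varepsilon L_1+\varepsilon/\zeta$ with $c=\varepsilon e^{L_0}$.
With $z=\varepsilon c$ this means
\begin{equation*}
  M=c\zeta+mz+\varepsilon/\zeta,\qquad z=te^{m^2z}.
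\end{equation*}
Let $\phi(z)=\sum_{k\ge0}z^k/(k!)^2$, so that $(z\phi')'=\phi$. Then
\eqref{eqn:solution} gives $I=e^{mz}(\phi-mz\phi')$, whose derivative with
respect to $z$ is $e^{mz}(1-m^2z)\phi'$. By Lagrange inversion,
\begin{equation*}
  [t^n]I=\frac1n\,[z^{n-1}]\,e^{m(mn+1)z}\,(1-m^2z)\,\phi'(z).
\end{equation*}
The coefficient of $z^i$ in $e^{m(mn+1)z}(1-m^2z)$ is
$m^i(mn+1)^{i-1}(m(n-i)+1)/i!$, and the result follows.
\end{proof}

\begin{remark}
The Frobenius series of \cite{BouChaPre} can be recovered in a few lines.
Take $g(y)=y^m$ and $b_k=t^k/k$, and keep the $a_k$ arbitrary. The argument
leading to \eqref{eqn:c2}, with $\varepsilon=t$, gives
$Y=\zeta\,(A(1-c_2/\zeta))^{-m}$. Put $z=c_2A^{-m}$. At $\zeta=c_2$, the
series $[Y^k]_{>0}$ and $\vartheta[Y^k]_{>0}$ take the values
$\frac1{m+1}\binom{(m+1)k}{k}z^k$ and $\binom{(m+1)k}{k-1}z^k$. With
$C=\sum_ka_k\binom{(m+1)k}{k}z^k$, equation \eqref{eqn:c2} becomes
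$A=e^{-mC/(m+1)}$. Hence
\begin{equation*}
  t=ze^{-mC},\qquad
  I=e^{C}\Bigl(1-m\sum_{k\ge1}a_k\binom{(m+1)k}{k-1}z^k\Bigr).
\end{equation*}
This is the series from which the character formula
$(mn+1)^{\ell(\mu)-2}\prod_i\binom{(m+1)\mu_i}{\mu_i}$ is extracted in
\cite{BouChaPre}.
\end{remark}

\section{Conclusion\label{sec:conclusion}}

Counted by runs, ascents and contacts, Tamari intervals carry the same
information as the weighted double Hurwitz numbers of genus zero. We end
with some questions that our arguments do not settle.

\begin{enumerate}
\item The rotation in Lemma~\ref{lem:commutation} needs commuting weights,
which is why Corollary~\ref{cor:formula} sums over the rearrangements of
$s$. Is there a formula of Hurwitz type for a single, arbitrary sequence
$s$?

\item After clearing denominators, both sides of \eqref{eqn:primitive} count
finite sets. It would be interesting to have a bijection between them.

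\item The involution of Pons~\cite{Pon} also preserves the length of a
longest chain of the interval. Our series do not record this statistic, and
we do not know its meaning for branched covers.

\item Only the leading term of the expansion \eqref{eqn:genus} has been
used. Do the terms of higher genus count natural generalizations of Tamari
intervals?
\end{enumerate}

\end{document}
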